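\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fq}{\F_q}
\newcommand{\fqm}{\F_{q^m}}
\newcommand{\mat}{\F_q^{n\times m}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[A Converse of the Rank-Metric Assmus-Mattson Theorem]{A Converse of the Assmus-Mattson Theorem\\ for Rank Metric Codes}
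\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $q$-Steiner system $S_q(t,r,n)$ is a set of $r$-dimensional subspaces of $\fq^n$ that covers each $t$-dimensional subspace exactly once. The rank-metric Assmus-Mattson Theorem of Byrne and Ravagnani obtains subspace $t$-designs from a code whose dual has few weights, but no non-trivial instance with $t\ge2$ appears to have been known. We prove a converse, which characterizes the designs that the theorem finds in the dual of an $\fq$-linear code. Up to orthogonal complements, these include every $q$-Steiner system. The theorem therefore yields non-trivial designs of every strength over every finite field, and the existence of a $q$-Fano plane is equivalent to that of a certain three-weight code. We also classify the $\fqm$-linear codes that satisfy its hypothesis. They are MRD or come from a Desarguesian spread, and for $t\ge 2$ they hold only trivial designs.
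\end{abstract}

\maketitle
\thispagestyle{empty}

\section*{Introduction}

The Assmus-Mattson Theorem \cite{AM} is the standard route from linear codes to combinatorial designs. It says that when the dual of a code has few weights in a suitable range, the supports of the words of small weight, in the code and in its dual, form $t$-designs.

Designs whose blocks are subspaces of $\fq^n$ are much harder to find than classical ones. The first infinite families with $t=2$ are due to Thomas \cite{thomas} and Suzuki \cite{suzuki92}, and the first $q$-Steiner system with $t\ge 2$ was found by computer in \cite{BEOVW}. Keevash, Sah and Sawhney \cite{KSS} have since shown that $q$-Steiner systems exist in all sufficiently large admissible dimensions. The smallest case, the $q$-Fano plane $S_q(2,3,7)$, is open for every $q$.

Byrne and Ravagnani \cite{BR} proposed a coding-theoretic approach to these objects by proving an Assmus-Mattson Theorem for the rank metric. It applies to a code $\mC\le\mat$ of minimum distance $d>t$ whose dual $\mC^*$ has at most $d-t$ weights in $\{1,\dots,n-t\}$. Their examples are the maximum rank distance (MRD) codes, which give trivial designs, and a family with $t=1$, which gives spreads. Earlier, Arias, de la Cruz, Rosenthal and Willems \cite{ACRW} had described hypothetical $\fqm$-linear codes that would yield $q$-Steiner systems, among them a $q$-Fano plane. The theorem was later extended to $q$-polymatroids \cite{BCIJ}. As far as we know, it has remained open whether any code satisfying its hypothesis holds a non-trivial design with $t\ge2$.

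In this paper we settle this question, both for $\fq$-linear and for $\fqm$-linear codes. For $\fq$-linear codes the answer is positive for every $t$ and $q$. We show that any space of matrices in which all $t$-dimensional subspaces are annihilated equally often can be completed to a code of dual distance $t+1$ without creating a new word of rank at most $n-t$. This gives a converse of the Assmus-Mattson Theorem. In particular, an $S_q(t,r,n)$ exists \emph{if and only if}, for some $m$, there is a code in $\mat$ of dimension $tm+1$ and dual distance $t+1$ whose only weight in $\{1,\dots,n-t\}$ is $n-r$. For $\fqm$-linear codes the answer is negative for all $q$, $m$ and $n$. We prove that no $q$-Steiner system with $t\ge 2$ can be represented over an extension field. Hence the codes sought in \cite{ACRW} do not exist for $d\ge3$, and the $q$-matroids attached to these systems in \cite{BCIJS} are not representable.

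The negative answer rests on the fact that an $\fq$-subspace of $\fqm^2$ of dimension $n>s$, all of whose points have weight $s$, is linear over $\F_{q^s}$. This was known for $n=2s$ \cite{PR}, for $n=m$ \cite{CMP} and for $q\ge m$ \cite{ZPSS}; see \cite{DDPZ} for a recent account. Since we need it without restrictions, we give a direct proof.

Section 1 collects the background. In Section 2 we determine the weights allowed by the Assmus-Mattson hypothesis and prove the converse (Theorem~\ref{th:converse}). Section 3 contains the classification of the $\fqm$-linear codes (Theorem~\ref{th:vector}). In Section 4 we apply the converse to $q$-Steiner systems (Theorem~\ref{th:steiner}), to designs with the parameters of Thomas and Suzuki, and to additive codes in the Hamming metric.

\section{Preliminaries}

\subsection{Rank Metric Codes}

We fix a prime power $q$. An \textbf{$\ell$-space} is an $\fq$-subspace of dimension $\ell$. For $L\le\fq^n$ we write $L^\perp$ for its orthogonal space under the standard inner product.

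\begin{definition}
An \textbf{$\fq$-$[n\times m,k,d]$ code} is a $k$-space $\mC\le\mat$ in which the least rank of a non-zero matrix is $d$. The \textbf{weights} of $\mC$ are the ranks of its non-zero words. Its \textbf{dual} $\mC^*$ is taken with respect to $\langle X,Y\rangle=\sum_{i,j}X_{ij}Y_{ij}$.
\end{definition}

The Singleton bound states that $k\le\max\{m,n\}(\min\{m,n\}-d+1)$. Codes attaining it are called \textbf{MRD}, and they exist for all $1\le d\le\min\{m,n\}$; see \cite{del}.

\begin{definition}
The \textbf{support} $\sigma(X)$ of $X\in\mat$ is its column space, and its \textbf{kernel} is $\ker X:=\sigma(X)^\perp\le\fq^n$. For a code $\mC\le\mat$ and $L\le\fq^n$ we put
$$\mC(L):=\{X\in\mC:\sigma(X)\le L\},\qquad \mC[L]:=\{X\in\mC:L\le\ker X\}=\mC(L^\perp).$$
The \textbf{$u$-supports} of $\mC$ are the supports of its words of rank $u$. The code is \textbf{$u$-invariant} if all $u$-supports are the support of equally many words.
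\end{definition}

We will make repeated use of the following identity from \cite{Rav}.

\begin{lemma}\label{lem:dual}
For every code $\mC\le\mat$ and every $L\le\fq^n$ we have
$$\dim\mC^*[L]=\dim\mC^*-m\dim L+\dim\mC(L).$$
\end{lemma}

\begin{proof}
The matrices with support in $L$ form a space $E$ of dimension $m\dim L$, and $E^*$ consists of the matrices whose kernel contains $L$. Hence $\mC^*[L]=(\mC+E)^*$, while $\mC(L)=\mC\cap E$.
\end{proof}

We also need the standard property of Moore matrices; see \cite[Lemma 3.51]{LN}.

\begin{lemma}\label{lem:moore}
Let $x_1,\dots,x_k$ be elements of a finite extension of $\fq$ that span a $w$-space. Then any $w$ consecutive vectors of the sequence $(x_1^{q^i},\dots,x_k^{q^i})$, $i\in\mathbb Z$, are linearly independent over that extension.
\end{lemma}

\subsection{Designs over $\fq$}

\begin{definition}
A \textbf{$t$-$(n,r,\lambda)$ design} over $\fq$ is a non-empty set $\mB$ of $r$-spaces of $\fq^n$, the \textbf{blocks}, such that each $t$-space lies in exactly $\lambda$ blocks. It is \textbf{trivial} if all $r$-spaces are blocks. If $\lambda=1$ and $1\le t<r<n$, it is a \textbf{$q$-Steiner system} $S_q(t,r,n)$.
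\end{definition}

If $r\le n-t$, then $\mB^\perp:=\{B^\perp:B\in\mB\}$ is again a $t$-design, the \textbf{dual design} of $\mB$; see \cite{suzuki90}.

\begin{theorem}[{\cite[Theorem 1.2]{KSS}}]\label{th:KSS}
Fix $q$ and $1\le t<r$. If $n$ is sufficiently large and $\qbin{r-i}{t-i}$ divides $\qbin{n-i}{t-i}$ for all $0\le i<t$, then an $S_q(t,r,n)$ exists.
\end{theorem}

These conditions hold when $n\equiv r \pmod{r!}$, because then $q^{r-j}-1$ divides $q^{n-j}-1$ for all $0\le j<t$.

\begin{definition}
An $\fq$-$[n\times m,k,d]$ code $\mC$ \textbf{satisfies $\AM_t$} if $1\le t<d$ and $\mC^*$ has at most $d-t$ weights in $\{1,\dots,n-t\}$.
\end{definition}

The Assmus-Mattson Theorem for the rank metric consists of two assertions.

\begin{theorem}[\cite{BR}]\label{th:BR}
Let $\mC$ satisfy $\AM_t$, and let $d$ and $d^*$ be the minimum distances of $\mC$ and $\mC^*$.
\begin{enumerate}
\item If $\mC$ is $u$-invariant for all $u\le w$, then its $u$-supports form a $t$-design for each weight $u$ with $d\le u\le w$.
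\item If $\mC^*$ is $u$-invariant for all $u\le w^*$, then its $u$-supports form a $t$-design for each weight $u$ with $d^*\le u\le\min\{w^*,n-t\}$.
\end{enumerate}
\end{theorem}

\section{A Converse of the Assmus-Mattson Theorem}

The goal of this section is Theorem~\ref{th:converse}, which identifies the designs produced by the second part of Theorem~\ref{th:BR}. We first show that $\AM_t$ leaves the dual code at most one free weight. That $\mC^*$ has at least $d-1$ weights was observed in \cite{BR} for $m\ge\log_q4+n^2/4$. The next lemma locates these weights for all $m$.

\begin{lemma}\label{lem:weights}
Let $\mC$ be an $\fq$-$[n\times m,k,d]$ code. Then $\min\{m,n\}-j$ is a weight of $\mC^*$ for every $0\le j\le d-2$.
\end{lemma}

\begin{proof}
Transposing if necessary, assume that $n\le m$. Let $S_j$ count the pairs consisting of a word $X\in\mC^*$ and an ordered $j$-tuple of independent vectors in $\ker X$. For $j\le d-1$ we have $\mC(L)=0$ for all $j$-spaces $L$, so Lemma~\ref{lem:dual} gives
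$$S_j=|\mC^*|\,q^{-jm}\prod_{i=0}^{j-1}(q^n-q^i).$$
Thus $S_{j+1}<S_j$ for $j\le d-2$. If no word had a kernel of dimension exactly $j$, every pair counted by $S_j$ would extend to one counted by $S_{j+1}$, and we would have $S_{j+1}\ge S_j$.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $\mC$ be an $\fq$-$[n\times m,k,d]$ code satisfying $\AM_t$. Then one of the following holds.
\begin{enumerate}
\item $\mC$ is MRD.
\item $m\ge n$, and the weights of $\mC^*$ are $n-d+2,\dots,n$ together with one further weight $n-r$, where $d-1\le r<n$. In particular, $\mC$ satisfies $\AM_{d-1}$.
\end{enumerate}
Suppose moreover that $t\ge2$. Unless (2) holds with $r\ge d$, the $u$-supports of $\mC$, and those of $\mC^*$, form a trivial design for each weight $u$.
\end{proposition}

\begin{proof}
Put $\mu=\min\{m,n\}$. By Lemma~\ref{lem:weights}, the $d-1$ integers $\mu-d+2,\dots,\mu$ are weights of $\mC^*$. At most $\max\{0,\mu-n+t\}$ of them exceed $n-t$, and any further weight is at most $\mu-d+1\le n-t$. So $\AM_t$ allows at most one further weight if $m\ge n$, and none if $m<n$. When $t\ge2$ it also forces $m\ge n-1$.

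If there is a further weight, then (2) holds. Otherwise $\mC^*$ has minimum distance $\mu-d+2$. The Singleton bounds for $\mC$ and $\mC^*$ then add up to $mn$, so both are attained and (1) holds.

Now let $t\ge2$, and assume that we are not in case (2) with $r\ge d$. Since $m\ge n-1$, every non-zero word of $\mC^*$ has a kernel of dimension at most $d-1$. Hence $\mC^*[L]=0$ if $\dim L\ge d$, while $\mC(L)=0$ if $\dim L<d$. By Lemma~\ref{lem:dual}, both $\dim\mC(L)$ and $\dim\mC^*(L^\perp)$ depend only on $\dim L$. By M\"obius inversion, so does the number of words of either code with support $L$.
\end{proof}

In the other direction, we need to build codes that have a prescribed dual distance and prescribed words of small rank. The next result does this by adding columns and words to a given code. Its second step is a greedy choice over a large field, in the spirit of the genericity of MRD codes \cite{NHRR}. The other steps allow us to descend to $\fq$ with no loss in dimension. From now on we identify a matrix $X$ with the matrices $(X\mid0)$ obtained by appending zero columns.

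\begin{theorem}\label{th:completion}
Let $1\le t<n$, and let $\mL$ be a non-empty set of $t$-spaces of $\fq^n$. Let $\mZ\le\fq^{n\times m_0}$ be a code such that $\dim\mZ[L]$ has the same value $e$ for all $L\in\mL$. Then for every
$$m\ge(\dim\mZ+n^2)(m_0+n^3+t|\mL|)+n$$
there is a code $\mC\le\mat$ of dimension $(n-t)m-e$ such that
$$\mC(L)=0\qquad\text{and}\qquad\mC^*[L]=\mZ[L]\qquad\text{for all }L\in\mL.$$
\end{theorem}

\begin{proof}
Replacing $\mZ$ by $\{(X\mid\lambda I_n):X\in\mZ,\ \lambda\in\fq\}$ raises its dimension by one and does not change the spaces $\mZ[L]$. We do this $n^2$ times, and keep the notation $\mZ$ and $m_0$ for the result. Put
$$h:=\dim\mZ-e\ge n^2,\qquad F:=\F_{q^h},\qquad M:=m_0+t|\mL|,\qquad m_1:=hM.$$
Then $|F|>|\mL|$ and $m\ge m_1+n$. Fix a basis $\gamma_1,\dots,\gamma_h$ of $F$ over $\fq$, and extend $\langle\cdot,\cdot\rangle$ bilinearly to matrices over $F$.

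\smallskip
\emph{Step 1: one word for each $L\in\mL$.} Consider the functionals $X\mapsto\langle X,A\rangle$ on $\mZ$, where $A\in\fq^{n\times m_0}$ and $\sigma(A)\le L$. Their common kernel is $\mZ[L]$, which has codimension $h$. So $h$ of them, given by $A_1,\dots,A_h$ say, are independent. With $A_L:=\sum_i\gamma_iA_i$ we obtain
\begin{equation}\label{eq:onto}
\{\langle X,A_L\rangle:X\in\mZ\}=F.
\end{equation}
Let $G_L$ be an $n\times t$ matrix whose columns form a basis of $L$, and define
$$c_L:=(A_L\mid0\mid\cdots\mid0\mid G_L\mid0\mid\cdots\mid0)\in F^{n\times M},$$
where each member of $\mL$ has its own block of $t$ columns. Let $E_L\le F^{n\times M}$ consist of the matrices whose columns lie in the $F$-span of $L$. Then $\dim_FE_L=tM$ and $c_L\in E_L$.

\smallskip
\emph{Step 2: a large code over $F$.} Let $\mC_0$ be the $F$-span of all the $c_L$. If $\sum_{L'}\alpha_{L'}c_{L'}\in E_L$ and $\alpha_{L'}\ne0$, then the block belonging to $L'$ shows that $L'=L$. Hence $\mC_0\cap E_L=Fc_L$. Let $\mC_1\ge\mC_0$ be an $F$-subspace of $F^{n\times M}$ that is maximal subject to
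\begin{equation}\label{eq:meet}
\mC_1\cap E_L=Fc_L\qquad\text{for all }L\in\mL.
\end{equation}
All the spaces $\mC_1+E_L$ have $F$-dimension $\dim_F\mC_1+tM-1$. If they were proper subspaces then, as $|\mL|<|F|$, some matrix $v$ would lie in none of them, and $\mC_1+Fv$ would still satisfy \eqref{eq:meet}. Therefore $\dim_F\mC_1=(n-t)M+1$.

\smallskip
\emph{Step 3: descent to $\fq$.} Identify $c=\sum_i\gamma_ic^{(i)}\in F^{n\times M}$, where the $c^{(i)}$ have entries in $\fq$, with $(c^{(1)}\mid\cdots\mid c^{(h)})\in\fq^{n\times m_1}$. Then $E_L$ becomes the space of all matrices with support in $L$, and $\mC_1$ becomes a code whose dual has dimension $tm_1-h$. Regard $\mZ$ as a subcode of $\fq^{n\times m_1}$ and put
$$\mC_2:=\mC_1\cap\mZ^*.$$
By \eqref{eq:meet}, a word of $\mC_2(L)$ has the form $\alpha c_L$ with $\alpha\in F$. Its inner product in $\fq^{n\times m_1}$ with $X\in\mZ$ is the $\gamma_1$-coordinate of $\alpha\langle X,A_L\rangle$. This vanishes for all $X\in\mZ$, so $\alpha=0$ by \eqref{eq:onto}. Thus $\mC_2(L)=0$.

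The code $\mC_2^*=\mC_1^*+\mZ$ has dimension at most $(tm_1-h)+(h+e)=tm_1+e$. By Lemma~\ref{lem:dual},
$$e=\dim\mZ[L]\le\dim\mC_2^*[L]=\dim\mC_2^*-tm_1\le e.$$
Hence $\mC_2^*[L]=\mZ[L]$ for all $L\in\mL$, and $\dim\mC_2=(n-t)m_1-e$.

\smallskip
\emph{Step 4: the remaining columns.} Let $\mG\le\fq^{n\times(m-m_1)}$ be an MRD code of minimum distance $t+1$. As $m-m_1\ge n$, it has dimension $(n-t)(m-m_1)$. For every $t$-space $L$ we have $\mG(L)=0$, and so $\mG^*[L]=0$ by Lemma~\ref{lem:dual}. The code $\mC:=\{(X\mid Y):X\in\mC_2,\ Y\in\mG\}$ has the required properties.
\end{proof}

The following definition isolates what is needed to apply Theorem~\ref{th:completion}. It places no condition on the dimension of $\mZ$, on its number of columns, or on its dual distance.

\begin{definition}\label{def:linear}
Let $1\le t<r<n$. A set $\mB$ of $r$-spaces of $\fq^n$ is \textbf{$t$-linear} if there are a code $\mZ$ with $n$ rows and positive integers $e,c$ such that
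\begin{enumerate}
\item $\dim\mZ[L]=e$ for every $t$-space $L$;
\item $\mB$ is the set of kernels of the non-zero words of $\mZ$ of rank at most $n-t$;
\item $\dim\mZ[B]=c$ for every $B\in\mB$.
\end{enumerate}
\end{definition}

In this situation the sets $\mZ[B]\setminus\{0\}$ with $L\le B\in\mB$ partition $\mZ[L]\setminus\{0\}$. So $\mB$ is a $t$-$(n,r,\lambda)$ design with $\lambda=(q^e-1)/(q^c-1)$.

\begin{theorem}\label{th:converse}
Let $1\le t<r<n$, and let $\mB$ be a set of $r$-spaces of $\fq^n$. The following are equivalent.
\begin{enumerate}
\item $\mB$ is $t$-linear.
\item For some $m$ there is a code $\mC\le\mat$ of minimum distance $t+1$ that satisfies $\AM_t$, and whose dual has minimum distance $n-r$, is $(n-r)$-invariant, and has $\mB^\perp$ as its set of $(n-r)$-supports.
\item Such a code exists for every sufficiently large $m$.
\end{enumerate}
In (3) one can take $\dim\mC^*=tm+e$, with $e$ as in Definition~\ref{def:linear}.
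\end{theorem}

\begin{proof}
Assume (1), and apply Theorem~\ref{th:completion} to $\mZ$, with $\mL$ the set of all $t$-spaces. The resulting code $\mC$ has minimum distance at least $t+1$. Equality follows from the Singleton bound, since $m\ge n$ and $m>e$. A matrix has rank at most $n-t$ precisely when its kernel contains a $t$-space. Hence $\mC^*$ and $\mZ$ have the same words of rank at most $n-t$. The non-zero ones all have rank $n-r$, so $\mC$ satisfies $\AM_t$. Their supports are the members of $\mB^\perp$, each occurring $q^c-1$ times. This proves (3), which clearly implies (2).

Assume (2), and take $\mZ=\mC^*$. By Lemma~\ref{lem:dual} we have $\dim\mZ[L]=\dim\mC^*-tm$ for every $t$-space $L$. This number is positive, because some non-zero word has a kernel of dimension $r>t$. By $\AM_t$, the only weight of $\mZ$ in $\{1,\dots,n-t\}$ is $n-r$, which gives the second condition of Definition~\ref{def:linear}. Finally, the non-zero words of $\mZ[B]$ are those with support $B^\perp$, so invariance gives the third.
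\end{proof}

\begin{remark}
For $t\ge 2$ nothing is lost by requiring $d=t+1$. Indeed, suppose that Theorem~\ref{th:BR}(2) yields a non-trivial design from the minimum weight words of $\mC^*$. By Proposition~\ref{prop:structure}, $\mC$ satisfies $\AM_{d-1}$ and $d^*=n-r$ with $r\ge d$. The design is then the dual of a $(d-1)$-linear design.
\end{remark}

\section{Vector Rank Metric Codes and Spreads}

In this section we put $K:=\fqm$ and classify the $K$-linear codes that satisfy $\AM_t$.

\begin{definition}
An \textbf{$\fqm$-$[n,k,d]$ code} is a $k$-dimensional $K$-subspace $C\le K^n$ whose expansion $\Gamma(C)\le\mat$, in a basis $\Gamma$ of $K$ over $\fq$, has minimum distance $d$. We say that $C$ is MRD, or satisfies $\AM_t$, if $\Gamma(C)$ does. Its dual under the standard inner product is denoted by $C^\perp$.
\end{definition}

By \cite[Theorem 21]{Rav}, $\Gamma(C)^*$ is the expansion of $C^\perp$ in the trace-dual basis. In any basis, the expansion of $x\in K^n$ has kernel $\{u\in\fq^n:x\cdot u=0\}$. Suppose that $d\ge2$, and let $H$ be a parity check matrix of $C$. Then $u\mapsto Hu$ identifies $\fq^n$ with an $n$-space $U_C\le K^{n-k}$. The kernels of the non-zero words of $C^\perp$ become the intersections of $U_C$ with the $K$-hyperplanes. Any $d-1$ vectors of $U_C$ that are independent over $\fq$ are independent over $K$, and the $d$-supports of $C$ become the $d$-spaces of $U_C$ whose $K$-span has dimension $d-1$.

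We begin with subspaces of $K^2$. The idea of treating the slope as an indeterminate and then differentiating comes from work on directions determined by a function, which goes back to R\'edei; see \cite{BBBSS}. Here we apply it to the kernel of a Moore matrix.

\begin{theorem}\label{th:line}
Let $1\le s<n$, and let $U\le K^2$ be an $n$-space that meets each one-dimensional $K$-subspace in dimension $0$ or $s$. Then $s$ divides $m$, and $U$ is an $\F_{q^s}$-subspace of $K^2$.
\end{theorem}

\begin{proof}
We may replace $K$ by a finite extension: the hypothesis is preserved, and a scalar that maps $U$ into itself lies in the original field. After doing so and changing coordinates, we may assume that $U$ meets $K(0,1)$ trivially. Let $a,b:K^2\to K$ be the two coordinates, so that $a$ is injective on $U$. For $y\in K$ put
$$B_y:=\{u\in U:b(u)=ya(u)\},\qquad P_y:=\{b(u)-ya(u):u\in U\}.$$
Let $D:=\{y\in K:B_y\ne0\}$ and $w:=n-s$. For $y\in D$ we have $\dim B_y=s$ and $\dim P_y=w$. Moreover,
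\begin{equation}\label{eq:D}
|D|=\frac{q^n-1}{q^s-1}>q^w.
\end{equation}

Fix a basis of $U$, and let $[u]\in\fq^n$ be the coordinate vector of $u\in U$. For $i\ge0$ define $a_i,b_i\in K^n$ by
$$a_i\cdot[u]=a(u)^{q^i},\qquad b_i\cdot[u]=b(u)^{q^i}\qquad\text{for all }u\in U.$$
Let $Y$ be an indeterminate, let $\Phi(Y)$ be the $w\times n$ matrix with rows $b_j-Y^{q^j}a_j$ for $0\le j<w$, and put
$$V:=\{v\in K(Y)^n:\Phi(Y)v=0\}.$$
For $y\in D$, Lemma~\ref{lem:moore} shows that $\Phi(y)$ has rank $w$. Its null space is therefore the $K$-span of $[B_y]$. By Cramer's rule, applied to a $w\times w$ minor that is non-zero at $y$, each $u\in B_y$ has a \emph{lift}: a vector $v\in V$ with no pole at $y$ and with $v(y)=[u]$.

\smallskip
\emph{Step 1: interpolation.} Let $i\ge0$. For $y\in D$, the vector $b_i-y^{q^i}a_i$ annihilates $[B_y]$, so it lies in the row space of $\Phi(y)$. Thus the matrix obtained by appending the rows $a_i$ and $b_i$ to $\Phi(Y)$ has rank at most $w+1$ at every point of $D$. Its minors have degree at most $1+q+\dots+q^{w-1}<q^w$. By \eqref{eq:D}, it has rank at most $w+1$ over $K(Y)$.

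It follows that $a_i$ and $b_i$ are dependent as functionals on $V$. If $v$ lifts a non-zero $u\in B_y$, then $a_i\cdot v(y)=a(u)^{q^i}\ne0$. Hence there is a unique $\psi_i\in K(Y)$ such that
\begin{equation}\label{eq:psi}
(b_i-\psi_ia_i)\cdot v=0\qquad\text{for all }v\in V,
\end{equation}
and at each $y\in D$ it has no pole and takes the value $y^{q^i}$. By uniqueness, $\psi_j=Y^{q^j}$ for $0\le j<w$, and $\psi_{i+m}=\psi_i$ for all $i$. Differentiating \eqref{eq:psi} with respect to $Y$ gives
\begin{equation}\label{eq:diff}
(b_i-\psi_ia_i)\cdot v'=\psi_i'\,(a_i\cdot v)\qquad\text{for all }v\in V.
\end{equation}
The set $I:=\{i\ge0:\psi_i'\ne0\}$ contains $0$ and $m$. Let $g$ be its greatest common divisor, and put $F:=\F_{q^g}\le K$.

\smallskip
\emph{Step 2: for $y\in D$, the space $B_y$ lies in a one-dimensional $F$-subspace.} Let $u_1,u_2\in B_y$ be non-zero, with lifts $v_1,v_2$. The vector
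$$v:=(a_0\cdot v_2)\,v_1-(a_0\cdot v_1)\,v_2\in V$$
satisfies $a_0\cdot v=0$. Since also $\psi_j'=0$ for $1\le j<w$, the right-hand side of \eqref{eq:diff} vanishes for $0\le i<w$. This says that $v'\in V$. By \eqref{eq:psi}, the left-hand side of \eqref{eq:diff} now vanishes for every $i$, and so $a_i\cdot v=0$ for all $i\in I$. Evaluating at $y$, we get
$$a(u_2)a(u_1)^{q^i}=a(u_1)a(u_2)^{q^i}\qquad\text{for all }i\in I.$$
Therefore $a(u_1)/a(u_2)\in F$, that is, $u_1\in Fu_2$.

\smallskip
\emph{Step 3: for $y\in D$, the space $P_y$ is an $F$-subspace of $K$.} Let $v$ lift a non-zero $u\in B_y$. Let $f_1,\dots,f_w$ be a basis of a complement of $B_y$ in $U$. The elements $p_\ell:=b(f_\ell)-ya(f_\ell)$ form a basis of $P_y$. Modulo the $K$-span of $[B_y]$, write $v'(y)=\sum_\ell z_\ell[f_\ell]$ with $z_\ell\in K$. Evaluating \eqref{eq:diff} at $y$ gives
$$\theta_i:=\sum_{\ell=1}^wz_\ell\,p_\ell^{q^i}=\psi_i'(y)\,a(u)^{q^i}.$$
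So $\theta_0\ne0$, while $\theta_i=0$ whenever $1\le i<w$ or $g\nmid i$.

We claim that $z_1,\dots,z_w$ are independent over $\fq$. Otherwise we could choose the basis $f_1,\dots,f_w$ so that $z_w=0$. The equations $\theta_1=\dots=\theta_{w-1}=0$ and Lemma~\ref{lem:moore} would then force all $z_\ell$ to vanish, contradicting $\theta_0\ne0$.

Let $\Tr:K\to\fq$ be the trace, and consider the map
$$K\to K,\qquad x\mapsto\sum_{\ell=1}^wz_\ell\Tr(p_\ell x)=\sum_{i=0}^{m-1}\theta_ix^{q^i}.$$
By the claim, its kernel is the orthogonal space of $P_y$ under the trace form. The second expression shows that the map is $F$-linear. Hence its kernel is an $F$-subspace, and so is $P_y$.

\smallskip
\emph{Step 4: conclusion.} Let $u\in U$ and $\alpha\in F$, and suppose that $\alpha u\notin U$. For each $y\in D$ we have $b(\alpha u)-ya(\alpha u)\in P_y$ by Step 3. So the coset $\alpha u+U$ contains exactly $q^s$ vectors of $K(1,y)$. The spaces $K(1,y)$ pairwise meet only in $0$, which is not in the coset. Thus $q^n\ge|D|q^s$, contrary to \eqref{eq:D}.

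Therefore $U$ is an $F$-subspace, and so is each $B_y$. By Step 2 we have $s=g$.
\end{proof}

\begin{theorem}\label{th:nonrep}
Let $2\le t<r<n$. There is no $n$-space $U\le K^{t+1}$ such that the $K$-span of every $t$-space of $U$ is a hyperplane meeting $U$ in dimension $r$.
\end{theorem}

\begin{proof}
Suppose that $U$ exists. As $t\ge2$, we have $U\cap Ku=\fq u$ for each non-zero $u\in U$. The image of $U$ in $K^{t+1}/Ku$ has the same property as $U$, with parameters $(t-1,r-1,n-1)$. So we may assume that $t=2$. One further projection gives a space as in Theorem~\ref{th:line}, with $s:=r-1\ge2$. Hence $F:=\F_{q^s}$ is a subfield of $K$, and for every non-zero $u\in U$ the image of $U$ in $K^3/Ku$ is an $F$-subspace.

Let $u_1,u_2\in U$ be independent, and put $B:=U\cap(Ku_1+Ku_2)$. The image of $B$ modulo $Ku_1$ is an $F$-subspace with $q^s$ elements, so it is spanned over $F$ by the image of $u_2$. The same holds with $u_1$ and $u_2$ interchanged. It follows that $B\le Fu_1+Fu_2$. The latter space is a union of $q^s+1$ one-dimensional $F$-subspaces, each containing at most $q-1$ non-zero vectors of $B$. Therefore
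$$q^{s+1}-1\le(q^s+1)(q-1).$$
This means that $q^s\le q$, a contradiction.
\end{proof}

We can now prove the main result of this section.

\begin{theorem}\label{th:vector}
Let $C$ be an $\fqm$-$[n,k,d]$ code satisfying $\AM_t$. Then one of the following holds.
\begin{enumerate}
\item $C$ is MRD.
\item $t=1$, $d=2$ and $k=n-2$. Moreover, $U_C$ is an $\F_{q^r}$-subspace of $K^2$ for some divisor $r\ge2$ of $m$, and the kernels of the minimum weight words of $C^\perp$ are its one-dimensional $\F_{q^r}$-subspaces. They thus form a Desarguesian spread.
\end{enumerate}
In particular, if $t\ge2$ then $C$ is MRD, and the words of each weight in $C$ and in $C^\perp$ hold a trivial design.
\end{theorem}

\begin{proof}
Assume that $C$ is not MRD. By Proposition~\ref{prop:structure} we have $m\ge n$, and $C^\perp$ has exactly one weight $n-r$ with $r\ge d-1$. Choose a $(d-1)$-space $L$ in the kernel of a word of that weight. The words of $C^\perp$ whose kernel contains $L$ form a non-zero $K$-space of dimension $n-k-d+1$, and the non-zero ones all have kernels of dimension $r$.

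Suppose that this space contains two $K$-independent words, and let $N$ be the intersection of their kernels. Up to scalars they have $q^m+1$ non-zero linear combinations, and each vector of $\fq^n\setminus N$ lies in the kernel of exactly one. Hence
$$0<q^n-|N|=(q^m+1)(q^r-|N|),$$
which is impossible because $n\le m$. Therefore $n-k=d$.

The $K$-span of each $(d-1)$-space of $U_C\le K^d$ is now a hyperplane meeting $U_C$ in dimension $r$. A $d$-support of $C$ lies in such a hyperplane, so $d\le r<n$. Theorem~\ref{th:nonrep} forces $d=2$, and then Theorem~\ref{th:line} gives (2). The last assertion follows from Proposition~\ref{prop:structure}.
\end{proof}

The example with $t=1$ in \cite{BR} is the case $n=m=2r$ of (2). We record two further consequences. The first rules out the route to a $q$-Fano plane proposed in \cite{ACRW}, which is the case $d=4$.

\begin{corollary}
Let $d\ge3$ and $m\ge2d$. If $C$ and $C^\perp$ are both $\fqm$-$[2d,d,d]$ codes, then $C$ has a word of rank $d+1$.
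\end{corollary}

\begin{proof}
Otherwise the $d$-supports of $C$ form an $S_q(d-1,d,2d)$, by the main theorem of \cite{ACRW}. Let $L$ be a $(d-1)$-space of $U_C\le K^d$, and let $J$ be its $K$-span. The $d$-supports containing $L$ are the $d$-spaces between $L$ and $U_C\cap J$. There is exactly one, so $\dim(U_C\cap J)=d$. This contradicts Theorem~\ref{th:nonrep}.
\end{proof}

A \textbf{$q$-perfect matroid design} is a $q$-matroid in which flats of equal rank have equal dimension. In \cite{BCIJS} one of rank $t+1$ is attached to each $S_q(t,r,n)$, with the blocks as hyperplanes. Theorem~\ref{th:nonrep} says that for $t\ge2$ it is not representable over any $\fqm$. More generally, the loopless representable ones of rank at least two all come from uniform matroids of subspaces over an intermediate field.

\begin{corollary}
Let $k\ge2$, and let $U$ be an $\fq$-subspace that spans $K^k$. Suppose that, for each $i$, all $i$-dimensional $K$-subspaces spanned by vectors of $U$ meet $U$ in the same dimension $\alpha_i$. Put $s=\alpha_1$. Then $U$ is an $\F_{q^s}$-subspace, and any $k$ of its vectors that are independent over $\F_{q^s}$ are independent over $K$.
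\end{corollary}

\begin{proof}
Theorem~\ref{th:line}, applied in each two-dimensional $K$-subspace spanned by vectors of $U$, shows that $U$ is an $\F_{q^s}$-subspace. Replacing $q$ by $q^s$, we may assume that $\alpha_1=1$, and we must show that $\alpha_i=i$ for all $i<k$. If $t<k$ were the least index with $\alpha_t>t$, then the part of $U$ in a $(t+1)$-dimensional $K$-subspace spanned by vectors of $U$ would contradict Theorem~\ref{th:nonrep}.
\end{proof}

\section{Existence Results}

We return to $\fq$-linear codes and apply Theorem~\ref{th:converse}. In contrast with Theorem~\ref{th:vector}, every $q$-Steiner system now occurs.

\begin{theorem}\label{th:steiner}
Let $1\le t<r<n$. An $S_q(t,r,n)$ exists if and only if, for some $m$, there is an $\fq$-$[n\times m,(n-t)m-1,t+1]$ code $\mC$ such that $n-r$ is the unique weight of $\mC^*$ in $\{1,\dots,n-t\}$.

Such a code satisfies $\AM_t$, its dual is $(n-r)$-invariant, and the kernels of the minimum weight words of $\mC^*$ form an $S_q(t,r,n)$. Every $S_q(t,r,n)$ arises in this way for all sufficiently large $m$.
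\end{theorem}

\begin{proof}
Let $\mC$ be such a code. It satisfies $\AM_t$, and Lemma~\ref{lem:dual} gives $\dim\mC^*[L]=1$ for every $t$-space $L$. So $L$ lies in the kernel of exactly one non-zero word up to scalars, and that kernel has dimension $r$. Hence these kernels form an $S_q(t,r,n)$, and each belongs to $q-1$ words.

Conversely, let $\mB=\{B_1,\dots,B_N\}$ be an $S_q(t,r,n)$. Choose $X_i\in\fq^{n\times(n-r)}$ with kernel $B_i$, and put
$$\mZ:=\{(\lambda_1X_1\mid\cdots\mid\lambda_NX_N):\lambda_1,\dots,\lambda_N\in\fq\}.$$
The kernel of a word of $\mZ$ is the intersection of the $B_i$ with $\lambda_i\ne0$. Each $t$-space lies in exactly one block, so $\mB$ is $t$-linear with $e=c=1$. Now apply Theorem~\ref{th:converse}.
\end{proof}

Combining this with Theorem~\ref{th:KSS}, and with Lemma~\ref{lem:weights} for the list of weights, we obtain the following.

\begin{corollary}
For every $q$ and all $2\le t<r$, there are infinitely many $n$ for which Theorem~\ref{th:BR}(2) applies to an $\fq$-linear code with $n$ rows and yields a non-trivial $t$-design, namely the dual of an $S_q(t,r,n)$.
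\end{corollary}

\begin{corollary}
A $q$-Fano plane exists if and only if, for some $m\ge7$, there is an $\fq$-$[7\times m,2m+1,4]$ code with weights $4,6,7$ and dual distance $3$.
\end{corollary}

Likewise, the system $S_2(2,3,13)$ of \cite{BEOVW} gives $\F_2$-$[13\times m,2m+1,10]$ codes with weights $10,12,13$ and dual distance $3$ for all large $m$.

\begin{remark}
Fix $q,t,r$, and let $N$ be the number of blocks. The bound in Theorem~\ref{th:completion} allows $m=N^{2+o(1)}$ as $n\to\infty$. Some power of $N$ is unavoidable in Theorem~\ref{th:steiner}. Indeed, by \cite[Corollary 1.3]{KSS} there are more than $q^N$ systems for large admissible $n$, whereas $\mat$ has at most $q^{nm(tm+1)}$ subspaces of dimension $tm+1$. So some systems require $m\ge N^{1/2-o(1)}$.
\end{remark}

The codes above are built from a given design. The next construction starts instead from the alternating forms of Delsarte and Goethals \cite{DG}, and reaches the parameters of \cite{thomas,suzuki92} without using any design as input.

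\begin{proposition}
Let $n\ge7$ be coprime to $6$. For all sufficiently large $m$ there is an $\fq$-$[n\times m,(n-2)m-3,3]$ code satisfying $\AM_2$ for which Theorem~\ref{th:BR}(2) yields the dual of a $2$-$(n,3,q^2+q+1)$ design.
\end{proposition}

\begin{proof}
Identify $\fq^n$ with $E:=\F_{q^n}$, and let $\Tr:E\to\fq$ be the trace. Let $\mZ$ consist of the Gram matrices of the alternating forms
$$(x,y)\mapsto\Tr\big(\alpha(xy^q-x^qy)+\beta(xy^{q^2}-x^{q^2}y)\big),\qquad\alpha,\beta\in E.$$
By Theorem~\ref{th:converse}, it suffices to verify Definition~\ref{def:linear} with $t=2$, $r=3$, $e=3$ and $c=1$.

The kernel of the form given by $(\alpha,\beta)$ is the set of roots in $E$ of
$$f_{\alpha,\beta}(y):=\beta^{q^2}y^{q^4}+\alpha^{q^2}y^{q^3}-\alpha^qy^q-\beta y.$$
For $(\alpha,\beta)\ne(0,0)$ it has dimension at most $4$. Since $n$ is odd and alternating forms have even rank, the dimension is $1$ or $3$.

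Let $L$ have basis $x_1,x_2$. The pairs $(\alpha,\beta)$ giving words of $\mZ[L]$ are those trace-orthogonal to the image of the $\fq$-linear map
$$\Theta:E^2\to E^2,\qquad(y_1,y_2)\mapsto\Big(\sum_{i=1}^2\big(x_iy_i^{q^j}-x_i^{q^j}y_i\big)\Big)_{j=1,2}.$$
So $\dim\mZ[L]=\dim\ker\Theta$. If $(y_1,y_2)\in\ker\Theta$, then the displayed sum also vanishes for $j=0$ and, on applying field automorphisms, for $j=-1,-2$. In $E\otimes_{\fq}E$ write
$$\sum_i(x_i\otimes y_i-y_i\otimes x_i)=\sum_\ell z_\ell\otimes v_\ell,$$
with at most four $\fq$-independent elements $v_\ell$. Then $\sum_\ell z_\ell v_\ell^{q^j}=0$ for $-2\le j\le2$, so all $z_\ell$ vanish by Lemma~\ref{lem:moore}. Thus $\sum_ix_i\otimes y_i$ is a symmetric tensor. This means that $y_i=\sum_jS_{ij}x_j$ for a symmetric matrix $S\in\fq^{2\times2}$. All such pairs lie in $\ker\Theta$, so $\dim\mZ[L]=3$.

Finally, let $B$ be a kernel of dimension $3$, and write
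$$p(y):=\prod_{x\in B}(y-x)=y^{q^3}+p_2y^{q^2}+p_1y^q+p_0y.$$
We have $(p_1,p_2)\ne(0,0)$, since otherwise all ratios of non-zero elements of $B$ would lie in $\F_{q^3}\cap E=\fq$. If $f_{\alpha,\beta}$ vanishes on $B$, then $f_{\alpha,\beta}=\lambda p^q+\mu p$ with $\lambda,\mu\in E$. Comparing coefficients of $y^{q^2}$ gives $\lambda p_1^q+\mu p_2=0$. So any two non-zero polynomials of this kind differ by a factor $\gamma\in E$. Their shape forces $\gamma^q=\gamma$ if $\alpha\ne0$, and $\gamma^{q^2}=\gamma$ if $\beta\ne0$. As $n$ is odd, $\gamma\in\fq$ in both cases. Hence $\dim\mZ[B]=1$.
\end{proof}

Theorem~\ref{th:completion} also applies to the Hamming metric. Reading each row as one symbol turns a code in $\mat$ into an additive code of length $n$ over the alphabet $\fq^m$. Additive codes holding $5$-designs are the subject of the recent preprint \cite{add5}. Since classical Steiner systems exist for every $t$ \cite{Keevash}, the next result shows that additive codes meet the weight hypothesis of the classical Assmus-Mattson Theorem non-trivially for every $t$.

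\begin{proposition}
Let $\mB$ be a classical Steiner system $S(t,r,n)$ with $1\le t<r<n$. For all sufficiently large $m$ there is a code $\mC\le\mat$ of minimum Hamming distance $t+1$ such that the Hamming supports of the non-zero words of $\mC^*$ of Hamming weight at most $n-t$ are exactly the complements of the blocks of $\mB$.
\end{proposition}

\begin{proof}
Define $\mZ$ as in the proof of Theorem~\ref{th:steiner}, with $X_i$ the indicator column of the complement of the $i$th block. Let $\mL$ consist of the $t$-spaces spanned by standard basis vectors. For $L\in\mL$, the space $\mZ[L]$ consists of the words that vanish in the corresponding $t$ rows. It is spanned by the word belonging to the unique block through those positions. Apply Theorem~\ref{th:completion} with $e=1$. The conditions $\mC^*[L]=\mZ[L]$ give the assertion on supports. The conditions $\mC(L)=0$ give Hamming distance at least $t+1$, and the classical Singleton bound gives equality.
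\end{proof}

\begin{remark}
Our results do not decide whether a $q$-Fano plane exists. They also leave one question about Theorem~\ref{th:BR} open, since all the non-trivial designs above come from its second part. For the codes of Theorem~\ref{th:steiner} and a $(t+1)$-space $U$, Lemma~\ref{lem:dual} gives $\dim\mC(U)=m$ if $U$ lies in a block, and $\dim\mC(U)=m-1$ otherwise. So $\mC$ itself is not $(t+1)$-invariant. We do not know whether the first part of Theorem~\ref{th:BR} can yield a non-trivial design with $t\ge2$. By Theorem~\ref{th:vector}, a code for which it does cannot be $\fqm$-linear.
\end{remark}

\end{document}
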